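\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\bD}{\partial\mathbb{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Prescribed curvatures on the disk without blow-up analysis]{Prescribing Gaussian and geodesic curvatures on the disk without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of finding a conformal metric on the disk whose Gaussian curvature $K$ and boundary geodesic curvature $h$ are given nonnegative functions, one of them positive. Ruiz proved that a solution exists if the gradient of $H+\sqrt{H^2+K}$ has nonzero Brouwer degree, $H$ being the harmonic extension of $h$. We give a short and self-contained proof of this theorem. Blow-up analysis, Moser--Trudinger inequalities and the study of the linearized problem are not needed. Compactness comes from a pointwise inequality for the Neumann function of the disk.
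\end{abstract}

\maketitle

\section{Introduction}

The question of which functions are Gaussian curvatures of metrics in a given conformal class goes back to Kazdan and Warner \cite{KW} and, on the sphere, to Nirenberg. On the sphere the conformal group is not compact, and this produces both obstructions and concentration of solutions. General existence theorems were obtained by Chang and Yang \cite{CY87,CY88}, and versions based on degree theory can be found in \cite{CY91,CGY,Ji}.

\medskip

The same difficulty is present on the unit disk $\D$, where one can also prescribe the geodesic curvature of the boundary. The metric $e^u|dz|^2$ has Gaussian curvature $K$ and geodesic curvature $h$ exactly when
\begin{equation}\label{gg}
\left\{\begin{array}{ll}
-\Delta u=2Ke^u & \text{in }\D,\\[2pt]
\partial_\nu u+2=2he^{u/2} & \text{on }\bD,
\end{array}\right.
\end{equation}
where $\nu$ is the exterior unit normal. We refer to \cite{CY88} for the case $h=0$, to \cite{CL} for $K=0$, and to \cite{CR} for symmetric curvatures. Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{JLMR} showed that solutions with bounded area and length can only concentrate at boundary points which are critical for
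\begin{equation}\label{Phi}
\Phi=H+\sqrt{H^2+K},
\end{equation}
where $H$ is the harmonic function in $\D$ with boundary values $h$. Building on their analysis, Ruiz proved the following result.

\begin{theorem}[\cite{Ruiz}]\label{main}
Let $K\in C^1(\oD)$ and $h\in C^{1,\alpha}(\bD)$ for some $\alpha\in(0,1)$. Suppose that either $K\ge0$ and $h>0$, or $K>0$ and $h\ge0$. If $\nabla\Phi$ has no zeros on $\bD$ and
$$\deg_B(\nabla\Phi,\D,0)\ne0,$$
then \eqref{gg} has a solution $u\in C^2(\oD)$.
\end{theorem}

Here $\deg_B$ is the Brouwer degree. Note that $H\in C^{1,\alpha}(\oD)$ and $H^2+K>0$, so $\Phi$ is a positive $C^1$ function on $\oD$. In \cite{Ruiz} the curvatures are of class $C^2$, but the argument below needs only the regularity stated.

Other existence criteria involving $\Phi$ have since been obtained by a curvature flow \cite{Struwe}, by minimization \cite{LLLZ} and, for $K<0$, by min-max methods \cite{LRR}. They also rest on the study of concentration, and they do not contain Theorem \ref{main}. As far as we know, \cite{Ruiz} gives the only proof of the full statement. That proof uses the asymptotic estimates of \cite{JLMR} to deform the problem, first to $h=0$ and then to $K$ close to $1$. It continues with a constrained minimization, the uniqueness and nondegeneracy of the minimizers, an expansion of their Lagrange multipliers, and a computation of the degree near the manifold of minimizers.

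\medskip

Our purpose is to prove Theorem \ref{main} directly. We compose the curvatures with a M\"obius map depending on a point $a\in\D$, and we take $a$ as an unknown. In exchange, we require the \emph{curvature measure} of the metric to have its barycenter at the origin. This constraint is enforced by adding a linear function $\xi\cdot z$ to the logarithm of the conformal factor, which keeps the measure positive. The proof then has three ingredients.

First, normalized solutions are bounded uniformly in $a$. This follows from an elementary estimate of the potential of a measure with zero barycenter (Lemma \ref{potential}), and no derivative of the curvatures is involved. Second, a Kazdan--Warner identity shows that $\xi=0$ wherever a certain vector $\Lambda\in\R^2$ vanishes. Third, the whole construction extends continuously to $|a|=1$. There the curvatures become constant, the solution is explicit, and $\Lambda=2\pi\nabla\log\Phi(a)$. Two linear homotopies finish the proof. The only results that we quote are classical facts on the linear Neumann problem and the basic properties of the Leray--Schauder degree.

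Several of these ideas have earlier sources. Using the conformal group as a parameter space, and a Kazdan--Warner identity to control the multipliers, is the scheme of \cite{CY91,CGY}, also followed in \cite{Ji,Ruiz}. That a barycenter condition restores compactness is due to Aubin \cite{Aubin}, and Lemma \ref{potential} can be seen as a pointwise counterpart of his inequality. The Kazdan--Warner identity for \eqref{gg} is in \cite{JLMR}, and $\nabla\Phi$ arises from it in \cite{JLMR,Struwe}. Lemma \ref{constant} is known \cite[Lemma 2.1]{JLMR}, and we prove it by the method of Hang and Wang \cite{HW}. The truncation in Section \ref{sec:proof} is Schaefer's \cite{Schaefer}. Our contribution is the a priori bound and the formulation of the problem on the closed disk of parameters.

\medskip

Section \ref{sec:prelim} contains the linear theory, the case of constant curvatures and the fixed point formulation. The three ingredients above are established in Section \ref{sec:constrained}, and Section \ref{sec:proof} contains the degree argument.

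\section{Preliminaries}\label{sec:prelim}

We identify $\R^2$ with $\mathbb C$, so that $z\cdot\zeta=\re(z\bar\zeta)$, and $\tau=iz$ is the unit tangent to $\bD$. Area on $\D$ and length on $\bD$ are denoted by $dA$ and $ds$, and are omitted from integrals over these sets. A measure $\mu$ on $\oD$ is called \emph{balanced} if $\int z\,d\mu=0$. We write $p^\pm=\max\{\pm p,0\}$. The letters $C$ and $\delta$ stand for positive constants that may change from line to line. We may assume that $\alpha\le1/2$.

\subsection{The Neumann problem}

For $z,\zeta\in\oD$ we have
\begin{equation}\label{dist}
|1-\bar\zeta z|^2=|z-\zeta|^2+(1-|z|^2)(1-|\zeta|^2)\ge|z-\zeta|^2 .
\end{equation}
Define
$$k(z,\zeta)=-\log|z-\zeta|-\log|1-\bar\zeta z|\ \ge-\log4,\qquad
N\mu(z)=\frac1{2\pi}\int k(z,\zeta)\,d\mu(\zeta).$$
The kernel $k/2\pi$ is the Neumann function of the disk. That is, if $\mu=f\,dA+g\,ds$ with $f,g$ bounded, then $w=N\mu$ is a weak solution of
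\begin{equation}\label{neumann}
-\Delta w=f\ \text{ in }\D,\qquad \partial_\nu w=g-\frac{\mu(\oD)}{2\pi}\ \text{ on }\bD .
\end{equation}
By Schauder theory (see \cite{GT,Lieberman}), if $f\in C^{0,\alpha}(\oD)$ and $g\in C^{j,\alpha}(\bD)$ with $j\in\{0,1\}$, then $w\in C^{j+1,\alpha}(\oD)$. Testing \eqref{neumann} with the two coordinate functions gives
\begin{equation}\label{moment}
\int_{\bD}z\,N\mu=\int z\,d\mu .
\end{equation}
We shall also use the estimate
\begin{equation}\label{holder}
\|N\mu\|_{C^{0,3/4}(\oD)}\le C\big(\|f\|_\infty+\|g\|_\infty\big).
\end{equation}
It holds because, by \eqref{dist} and the inequality $\log(1+s)\le\frac43s^{3/4}$, we have $|k(z,\zeta)|\le C|z-\zeta|^{-3/4}$ and
$$|k(z,\zeta)-k(z',\zeta)|\le C|z-z'|^{3/4}\big(|z-\zeta|^{-3/4}+|z'-\zeta|^{-3/4}\big).$$

\subsection{Constant curvatures}

From now on we work with $v=u/2$.

\begin{lemma}\label{constant}
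Let $K_0,h_0\ge0$ be constants, and let $v\in C^2(\oD)$ satisfy
$$-\Delta v=K_0e^{2v}\ \text{ in }\D,\qquad \partial_\nu v+1=h_0e^v\ \text{ on }\bD,\qquad \int_{\bD}z\,v=0 .$$
Then $e^{-v}=A+B|z|^2$, where $A+B=\sqrt{h_0^2+K_0}$ and $2A=h_0+\sqrt{h_0^2+K_0}$.
\end{lemma}

\begin{proof}
The function $\rho=e^{-v}$ solves
\begin{equation}\label{rho}
\rho\Delta\rho-|\nabla\rho|^2=K_0\ \text{ in }\D,\qquad \rho-\rho_r=h_0\ \text{ on }\bD,
\end{equation}
where $(r,\theta)$ are polar coordinates. Inside $\D$ the function $v$ is smooth, and its equation gives $v_{zz\bar z}=2v_zv_{z\bar z}$. Hence $Q=\rho_{zz}/\rho=v_z^2-v_{zz}$ is holomorphic. Moreover $2\im(z^2\rho_{zz})=\rho_\theta-r\rho_{r\theta}$, which vanishes on $\bD$ by \eqref{rho}. Thus $z^2Q$ is holomorphic, real on $\bD$ and zero at the origin, so it vanishes identically.

Since $\rho$ is real and $\rho_{zz}=0$, we have $\rho=A+B|z|^2+b\cdot z$. The integral condition gives $\int_{\bD}(b\cdot z)\log(A+B+b\cdot z)=0$, and so $b=0$ because the logarithm is strictly increasing. Now \eqref{rho} reads $4AB=K_0$, $A-B=h_0$. As $A+B>0$, the lemma follows.
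\end{proof}

\subsection{Functional setting}

For $a$ in the \emph{closed} disk we set
$$\phi_a(z)=\frac{z+a}{1+\bar az},\qquad K_a=K\circ\phi_a,\qquad h_a=h\circ\phi_a .$$
If $|a|<1$, then $\phi_a$ is a conformal automorphism of $\oD$ with inverse $\phi_{-a}$. If $|a|=1$, then $\phi_a\equiv a$, so $K_a$ and $h_a$ are constants. In either case, $a_n\to a$ implies $\phi_{a_n}(z)\to\phi_a(z)$ for all $z\in\oD\setminus\{-a\}$. Consider the problem
\begin{equation}\label{Pa}
-\Delta v=K_ae^{2v}\ \text{ in }\D,\qquad \partial_\nu v+1=h_ae^v\ \text{ on }\bD .
\end{equation}
It is enough to solve \eqref{Pa} for one $a\in\D$. Indeed, the pullback of $e^{2v}|dz|^2$ by $\phi_{-a}$ then has curvatures $K$ and $h$, which means that
\begin{equation}\label{back}
u=2\,v\circ\phi_{-a}+2\log|\phi_{-a}'|
\end{equation}
solves \eqref{gg}. We associate with \eqref{Pa} the curvature measure
$$\mu_{a,v}=K_ae^{2v}\,dA+h_ae^v\,ds .$$
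Let $\sigma=dA$ if $K>0$ on $\oD$. Otherwise $h>0$, and we let $\sigma=ds$. In both cases $\sigma$ is balanced, and there is $\delta>0$, independent of $a$ and $v$, such that
\begin{equation}\label{lower}
\mu_{a,v}\ge\delta\min\{e^v,e^{2v}\}\,\sigma .
\end{equation}
We work in the space $X=C^{0,1/2}(\oD)$, with norm $\|\cdot\|$.

\begin{lemma}\label{tilt}
For every $(a,w)\in\oD\times X$ there is a unique $(c,\xi)\in\R\times\R^2$ such that, for $v=w+c+\xi\cdot z$, the measure $\mu_{a,v}$ is balanced and has mass $2\pi$. The map $(a,w)\mapsto(c,\xi)$ is continuous, and bounded on bounded sets.
\end{lemma}

\begin{proof}
The conditions say that $(c,\xi)$ is a critical point of the strictly convex function
$$\Psi(c,\xi)=\frac12\int_\D K_ae^{2v}+\int_{\bD}h_ae^v-2\pi c .$$
Let $w$ range in a bounded set, and put $m=c+|\xi|/2$. Then $\Psi(0,0)\le C$. Using \eqref{lower} on the set $\{\xi\cdot z\ge|\xi|/2\}$, we also get
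$$\Psi(c,\xi)\ge\delta\min\{e^m,e^{2m}\}-2\pi m+\pi|\xi| .$$
The right hand side tends to $+\infty$ as $|c|+|\xi|\to\infty$. So $\Psi$ has exactly one critical point, its minimum, and this point stays bounded. If $(a_n,w_n)\to(a,w)$, dominated convergence shows that any limit point of the corresponding $(c_n,\xi_n)$ satisfies the conditions for $(a,w)$. Continuity follows from uniqueness.
\end{proof}

We denote by $V(a,w)$ the function $v$ of Lemma \ref{tilt}, and define
$$T:\oD\times X\to X,\qquad T(a,w)=N\mu_{a,V(a,w)} .$$
By \eqref{holder}, $T$ sends bounded sets to relatively compact sets. If $(a_n,w_n)\to(a,w)$, then $T(a_n,w_n)\to T(a,w)$ pointwise by dominated convergence, and hence in $X$ by compactness. So $T$ is continuous.

\section{The constrained problem}\label{sec:constrained}

In this section we study the equation
\begin{equation}\label{fixed}
w=t\,T(a,w),\qquad a\in\oD,\quad t\in(0,1].
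\end{equation}
Given a solution, we write $v=V(a,w)=w+c+\xi\cdot z$ and $\mu=\mu_{a,v}$. By \eqref{neumann} and \eqref{moment},
\begin{equation}\label{pde}
-\Delta w=tK_ae^{2v}\ \text{ in }\D,\qquad \partial_\nu w+t=t\,h_ae^v\ \text{ on }\bD,\qquad \int_{\bD}z\,w=0 .
\end{equation}
Applying Schauder theory twice, we find that $w\in C^2(\oD)$. If $t=1$ and $\xi=0$, then $v$ solves \eqref{Pa} and $\int_{\bD}z\,v=0$.

\subsection{The a priori bound}

The point of the next lemma is the coefficient of $\log M$. For a measure that is not balanced it can be twice as large.

\begin{lemma}\label{potential}
Let $M\ge1$, and let $\mu=f\,dA+g\,ds$ be balanced, with $0\le f\le C_0M^2$ and $0\le g\le C_0M$. Then, for an absolute constant $C$,
$$N\mu\le\frac{\mu(\oD)}{2\pi}\,(\log M+2)+CC_0\quad\text{in }\oD .$$
\end{lemma}

\begin{proof}
If $0\le s\le\min\{1,d\}$, then
$$s\log M=s\log(Ms)-s\log s\le\log^+(Md)+1 .$$
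Given $z,\zeta\in\oD$, we apply this to the two pairs
$$s=1-(z\cdot\zeta)^+,\ \ d=|1-\bar\zeta z|\qquad\text{and}\qquad s=(z\cdot\zeta)^-,\ \ d=|z-\zeta| .$$
The first is admissible since $1-z\cdot\zeta=\re(1-\bar\zeta z)$, and the second since $|z-\zeta|\ge|z|\ge|z\cdot\zeta|$ when $z\cdot\zeta<0$. Adding the two inequalities,
$$(1-z\cdot\zeta)\log M\le\log^+(M|1-\bar\zeta z|)+\log^+(M|z-\zeta|)+2 .$$
Now $k(z,\zeta)=2\log M-\log(M|1-\bar\zeta z|)-\log(M|z-\zeta|)$. Writing $\log=\log^+-\log^-$ and using \eqref{dist}, we obtain
\begin{equation}\label{key}
k(z,\zeta)\le(1+z\cdot\zeta)\log M+2+2\log^-(M|z-\zeta|).
\end{equation}
We integrate \eqref{key} with respect to $\mu(\zeta)$. The term $z\cdot\zeta$ disappears because $\mu$ is balanced. The last term contributes at most $CC_0$, since the integral of $\log^-(M|z-\zeta|)$ is at most $CM^{-2}$ over $\D$ and at most $CM^{-1}$ over $\bD$.
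\end{proof}

\begin{proposition}\label{bound}
There is $R>0$, depending only on $K$ and $h$, such that every solution of \eqref{fixed} with $\xi=0$ satisfies $\|w\|<R$.
\end{proposition}

\begin{proof}
Here $v=c+tN\mu$, and $\mu$ is balanced with mass $2\pi$. Since $k\ge-\log4$, we have $v\ge c-\log4$, so \eqref{lower} and $\mu(\oD)=2\pi$ give $c\le C$. The value of the mass also gives $\max v\ge-C$. Therefore $M=\max\{1,\max e^v\}$ satisfies
\begin{equation}\label{M}
\log M\le\max v+C=c+t\max N\mu+C .
\end{equation}

We use Lemma \ref{potential} twice. Applied to $\mu$, it gives $N\mu\le\log M+C$. Then \eqref{M} yields $c\ge-C$, and hence $v\ge-C$. By \eqref{lower}, $\mu\ge\delta\sigma$ for a constant $\delta>0$ depending only on $K$ and $h$.

The measure $\mu-\delta\sigma$ is thus nonnegative and balanced, and its mass is $2\pi(1-\e)$, with $\e=\delta\sigma(\oD)/2\pi\in(0,1]$. Applying the lemma to it, and recalling that $N\sigma$ is bounded, we get $N\mu\le(1-\e)\log M+C$. Since $c\le C$, \eqref{M} now gives
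$$\log M\le(1-\e)\log M+C .$$
So $M\le C$, and \eqref{holder} bounds $w=tN\mu$ in $X$.
\end{proof}

\subsection{The vector $\Lambda$}

For $a\in\oD$ and $\eta\in\R^2$ consider the holomorphic vector fields
$$F(z)=\eta(1+\bar az)-\bar\eta z(z+a),\qquad
Y(z)=\frac{F(z)}{(1+\bar az)^2}=\frac{\eta-\bar\eta z\,\phi_a(z)}{1+\bar az}.$$
They are $\R$-linear in $\eta$. We have $Y(0)=\eta$ and, by \eqref{dist}, $|Y(z)|\le2|\eta|/|z+a|$. For $(a,v)\in\oD\times X$ we define $\Lambda(a,v)\in\R^2$ by
\begin{equation}\label{Lambda}
\begin{split}
\Lambda(a,v)\cdot\eta={}&\frac12\int_\D e^{2v}\,\nabla K(\phi_a)\cdot Y
+\int_{\bD}\big(e^v-e^{v(-a)}\big)\nabla H(\phi_a)\cdot Y\\
&+2\pi e^{v(-a)}\,\nabla H(a)\cdot\eta .
\end{split}
\end{equation}
For $|a|<1$ this is the gradient of $\frac12\int_\D K_ae^{2v}+\int_{\bD}h_ae^v$ with respect to $a$, written in a way that still makes sense for $|a|=1$.

\begin{lemma}\label{lemLambda}
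The map $\Lambda:\oD\times X\to\R^2$ has the following properties.
\begin{enumerate}
\item[a)] It is continuous, and bounded on bounded sets.
\item[b)] For all $(a,v)$ and $\eta$,
$$(1-|a|^2)\,\Lambda(a,v)\cdot\eta=\frac12\int_\D e^{2v}\,\nabla K_a\cdot F+\int_{\bD}e^v\,\nabla(H\circ\phi_a)\cdot F .$$
\item[c)] If $|a|=1$, and $v\in C^2(\oD)$ solves \eqref{Pa} with $\int_{\bD}z\,v=0$, then
$$\Lambda(a,v)=2\pi\,\frac{\nabla\Phi(a)}{\Phi(a)} .$$
\end{enumerate}
\end{lemma}

\begin{proof}
a) Fix $\eta$, and let $v$ range in a bounded subset of $X$. The two integrands in \eqref{Lambda} are bounded by $C|z+a|^{-1}$ on $\D$ and by $C|z+a|^{-1/2}$ on $\bD$, respectively. So they are bounded in $L^{3/2}$, uniformly in $a$. They converge almost everywhere when $(a_n,v_n)\to(a,v)$, and Vitali's theorem applies.

b) If $|a|=1$, both sides are zero. If $|a|<1$, the function $\nabla H(\phi_a)\cdot Y=2\re\big(H_z(\phi_a)\,Y\big)$ is harmonic in $\D$ and continuous on $\oD$. Its integral over $\bD$ is therefore $2\pi\nabla H(a)\cdot\eta$, and the two terms with $e^{v(-a)}$ in \eqref{Lambda} cancel. We conclude by the chain rule, since $\phi_a'F=(1-|a|^2)Y$.

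c) We apply Lemma \ref{constant} with $K_0=K(a)$ and $h_0=H(a)$. As $v$ is radial and $-a\in\bD$, the second integral in \eqref{Lambda} vanishes, and $e^{v(-a)}=1/(A+B)$. By the mean value property,
$$\int_\D e^{2v}\,Y=\eta\int_\D e^{2v}=\frac{\pi\,\eta}{A(A+B)} .$$
Since $\phi_a\equiv a$, we find, with all functions evaluated at $a$,
$$\Lambda(a,v)=\frac{\pi\nabla K}{2A(A+B)}+\frac{2\pi\nabla H}{A+B}
=\frac{2\pi}{\Phi}\,\frac{\nabla K+2\Phi\nabla H}{2\sqrt{H^2+K}} .$$
By \eqref{Phi}, the last fraction equals $\nabla\Phi$.
\end{proof}

\subsection{A Kazdan--Warner identity}

\begin{proposition}\label{kw}
Let $(a,w,t)$ solve \eqref{fixed}. If $|a|=1$ or $\Lambda(a,v)=0$, then $\xi=0$.
\end{proposition}

\begin{proof}
We have $\dv F=2\re F'=-4\eta\cdot z$. On $\bD$ the field $F$ is tangent: $F=\varphi\,\tau$, with $\varphi=2\im\big(\eta(\bar z+\bar a)\big)$ and $\partial_\tau\varphi=-2\eta\cdot z$. The Cauchy--Riemann equations give
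$$\nabla w\cdot\nabla(\nabla w\cdot F)=\tfrac12\dv\big(|\nabla w|^2F\big),$$
and this has zero integral over $\D$. Hence, testing \eqref{pde} with $\nabla w\cdot F$ and dividing by $t$,
\begin{equation}\label{poh}
\int\nabla w\cdot F\,d\mu=\int_{\bD}\varphi\,\partial_\tau w=2\int_{\bD}(\eta\cdot z)\,w=0 .
\end{equation}
On the other hand, the divergence theorem and Lemma \ref{lemLambda} b) give
\begin{align*}
0&=\frac12\int_\D\dv\big(K_ae^{2v}F\big)+\int_{\bD}\partial_\tau\big(h_ae^v\varphi\big)\\
&=(1-|a|^2)\,\Lambda(a,v)\cdot\eta+\int\big(\nabla w\cdot F+\xi\cdot F-2\eta\cdot z\big)\,d\mu .
\end{align*}
We take $\eta=\xi$ and use \eqref{poh}. Terms that are linear in $z$ have zero integral, because $\mu$ is balanced. What remains is
$$(1-|a|^2)\,\Lambda(a,v)\cdot\xi=-\int\Big(|\xi|^2-\re\big(\bar\xi^{\,2}z^2\big)\Big)\,d\mu .$$
The left hand side vanishes by assumption. If $\xi\ne0$, the integrand is positive on $\oD$ except at the two points $\pm\xi/|\xi|$. This is impossible, since $\mu$ has mass $2\pi$ and no atoms.
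\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $R$ be given by Proposition \ref{bound}. On $\oD\times X$ we define
$$S(a,w)=\frac{T(a,w)}{\max\{1,\|T(a,w)\|/R\}},\qquad L(a,w)=\Lambda\big(a,V(a,w)\big).$$
Both maps are continuous and send bounded sets to relatively compact sets. Moreover $\|S\|\le R$.

\medskip

\emph{Claim. Suppose that $w=S(a,w)$, and that $|a|=1$ or $L(a,w)=0$. Then $v=V(a,w)$ is a $C^2(\oD)$ solution of \eqref{Pa} with $\int_{\bD}z\,v=0$.}

\medskip

Indeed, $w$ solves \eqref{fixed} for some $t\in(0,1]$, and $\|w\|=R$ if $t<1$. Proposition \ref{kw} gives $\xi=0$, and then Proposition \ref{bound} gives $\|w\|<R$. So $t=1$, and the claim follows from \eqref{pde}.

\medskip

Let $\Omega=\D\times\{w\in X:\|w\|<2R\}$, an open bounded subset of $\R^2\times X$. For $s\in[0,1]$ consider the following compact perturbations of the identity on $\overline\Omega$:
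\begin{align*}
G_s(a,w)&=\big((1-s)L(a,w)+s\nabla\Phi(a),\ w-S(a,w)\big),\\
\tilde G_s(a,w)&=\big(\nabla\Phi(a),\ w-(1-s)S(a,w)\big).
\end{align*}
Neither of them vanishes on $\partial\Omega$. For $\|w\|=2R$ this follows from $\|S\|\le R$. For $|a|=1$, the first component of $\tilde G_s$ is nonzero by hypothesis. Finally, if $|a|=1$ and the second component of $G_s$ vanishes, then the claim and Lemma \ref{lemLambda} c) show that the first component is a positive multiple of $\nabla\Phi(a)\neq0$.

We have $G_1=\tilde G_0$ and $\tilde G_1(a,w)=(\nabla\Phi(a),w)$. By the homotopy invariance and the reduction property of the Leray--Schauder degree (see \cite[\S8]{Deimling}),
$$\deg_{LS}(G_0,\Omega,0)=\deg_{LS}(\tilde G_1,\Omega,0)=\deg_B(\nabla\Phi,\D,0)\ne0 .$$
Hence there are $a\in\D$ and $w\in X$ with $L(a,w)=0$ and $w=S(a,w)$. By the claim, $v=V(a,w)$ solves \eqref{Pa}, and \eqref{back} gives a solution of \eqref{gg}. \qed

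\end{document}
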